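\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=4cm,bottom=4cm,right=3cm,left=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Bn}{\mathbb B^{n+1}}
\newcommand{\A}{\mathcal A}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\m}{\mathfrak m}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
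\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Willmore inequality with multiplicity]{Willmore-type inequality with multiplicity in unbounded convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Willmore-type inequality in an unbounded closed convex set $K\subset\R^{n+1}$ detects multiplicity. Let $\Sigma\subset K$ be an embedded free boundary hypersurface with normalized mean curvature $H$, and let $\m\ge1$ be its area divided by the least area needed to enclose it in $K$. For $n\ge4$ we show that
\[
\frac1{n+1}\int_\Sigma|H|^n\rd A\ge\Big(1+\big(1-(n-2)^{3-n}\big)(\m-1)\Big)\AVR(K)|\Bn|.
\]
The coefficient of $\m-1$ cannot exceed $1$. For all $n\ge2$ and $p\ge2$ we obtain an analogous estimate for the $L^p$ norm of $H$ on immersed hypersurfaces, with a constant which is optimal up to an error exponentially small in $n$. We also prove a sharp reverse Heintze--Karcher inequality for $n\ge4$: beyond a small distance, the parallel hypersurfaces of $\Sigma$ are at least as large as those of a spherical sector with the same average curvature.
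\end{abstract}

\maketitle

\section{Introduction}

For a closed hypersurface $\Sigma\subset\R^{n+1}$, $n\ge2$, with normalized mean curvature $H$, the inequality of Willmore \cite{Wil68} and Chen \cite{Che71} reads
\begin{equation}\label{eq:classical}
\frac1{n+1}\int_\Sigma|H|^n\rd A\ge|\Bn|,
\end{equation}
and round spheres are the only extremals. Agostiniani, Fogagnolo and Mazzieri \cite{AFM20} extended it to manifolds with nonnegative Ricci curvature, and Wang \cite{Wan23} derived their theorem from the Heintze--Karcher comparison \cite{HK78}.

Jia, Wang, Xia and Zhang found the corresponding inequality in an unbounded closed convex set $K\subset\R^{n+1}$. Write ${\rm Reg}(\partial K)$ for the part of $\partial K$ of class $C^1$, write $\bar N$ for the outer unit normal there, and set
\[
\AVR(K)=\lim_{R\to\infty}\frac{|K\cap B_R(0)|}{|\Bn|R^{n+1}}.
\]

\begin{thmx}[{\cite[Theorem 1.1]{JWXZ24}}]\label{thm:A}
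Suppose that $\AVR(K)>0$. Let a compact embedded hypersurface $\Sigma$ cut off a bounded domain $\Omega$ from $K$. Assume that $\Sigma$ meets $\partial K$ transversally in ${\rm Reg}(\partial K)$, and that its outer normal satisfies $\ip\nu{\bar N}\ge0$ there. Then
\[
\frac1{n+1}\int_\Sigma|H|^n\rd A\ge\AVR(K)|\Bn|.
\]
Equality holds exactly when $\Sigma$ lies on a sphere and $K\setminus\Omega$ is a part of the solid cone over $\Sigma$ with vertex at the center of that sphere.
\end{thmx}

The proof uses only those points of $\Sigma$ from which a normal ray runs to infinity. A sheet hidden behind another one is discarded, although $k$ concentric spheres have $k$ times the energy of one. For surfaces, two known results recover such a factor. Li and Yau \cite{LY82} proved that a point of multiplicity $k$ forces $\int H^2\ge4\pi k$. M\"uller and R\"oger \cite{MR14} showed that $\int H^2\ge|\Sigma|$ for a closed surface in the unit ball; see \cite{Poz17} for other containers. The first result requires the sheets to meet, and the second uses the shape of the container.

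We look for a factor which requires neither. For a compact set $S\subset K$, define its \emph{least enclosing area} by
\begin{equation}\label{eq:defA}
\A(S)=\inf\big\{P(E;\inte K):\ E\subset\R^{n+1}\text{ bounded, open, of finite perimeter},\ S\subset E\big\},
\end{equation}
where $P(E;\inte K)$ is the perimeter of $E$ in the interior of $K$. We call
\[
\m(\Sigma)=\frac{|\Sigma|}{\A(\Sigma)}
\]
the \emph{multiplicity} of $\Sigma$. If $\Sigma$ bounds $\Omega$, then $\m(\Sigma)\ge1$, and $\m(\Sigma)=1$ if $\Omega$ is outward minimizing. For $k$ nearly equal concentric spheres, $\m$ is close to $k$.

Our main theorem inserts this factor into Theorem \ref{thm:A} for hypersurfaces meeting $\partial K$ orthogonally. Throughout, $K=\R^{n+1}$ and $\partial\Sigma=\emptyset$ are allowed, and $\Sigma$ need not be connected.

\begin{theorem}\label{thm:main}
Let $n\ge4$, and let $K\subset\R^{n+1}$ be a closed convex set with $\AVR(K)>0$. Let $\Sigma$ be an embedded free boundary hypersurface which bounds a bounded open set $\Omega\subset K$. Then
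\begin{equation}\label{eq:main}
\frac1{n+1}\int_\Sigma|H|^n\rd A\ge\Big(1+(1-\delta_n)\big(\m(\Sigma)-1\big)\Big)\AVR(K)|\Bn|,\qquad\delta_n=(n-2)^{3-n}.
\end{equation}
Equality holds if and only if it holds in Theorem \ref{thm:A}.
\end{theorem}

Concentric spheres show that $1-\delta_n$ cannot be replaced by a number larger than $1$. We have $\delta_4=\frac12$, $\delta_5=\frac19$, $\delta_6=\frac1{64}$ and $\delta_7=\frac1{625}$. The theorem cannot be obtained by adding up contributions of separate sheets, because a hidden sheet may be minimal and carry no energy. What it shows is that the rest of the hypersurface then has to pay for that sheet.

Our approach is based on the Alexandrov--Bakelman--Pucci method on submanifolds due to Brendle \cite{Bre21,Bre26}. As in the work of Cabr\'e, Ros-Oton and Serra \cite{CRS16}, we use only slopes in a convex cone. We solve a Poisson equation which spreads $|H|^p$ evenly over all sheets. In Brendle's argument the contact set is then measured by the area of $\Sigma$. We measure it instead by the flux of a monotone vector field through an arbitrary enclosing hypersurface, in the manner of Gromov's proof of the isoperimetric inequality \cite{MS86}. This step is what counts overlapping sheets only once.

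The method is not restricted to embedded hypersurfaces or to the exponent $n$. For $p\ge2$ put
\begin{equation}\label{eq:constants}
q=\frac{np}{2(p-1)},\qquad\Lambda=p^q,\qquad\varepsilon_{n,p}=\frac{n+\frac q2\log^2\Lambda}{\Lambda^2}.
\end{equation}

\begin{theorem}\label{thm:Lp}
Let $n\ge2$ and $p\ge2$, and let $K\subset\R^{n+1}$ be a closed convex set with $\AVR(K)>0$. Every immersed free boundary hypersurface $\Sigma$ in $K$ satisfies
\begin{equation}\label{eq:Lp}
\Big(\frac1{|\Sigma|}\int_\Sigma|H|^p\rd A\Big)^{n/p}\A(\Sigma)\ge(1-\varepsilon_{n,p})\AVR(K)|\Sn|.
\end{equation}
In particular,
\[
\frac1{n+1}\int_\Sigma|H|^n\rd A\ge(1-\varepsilon_{n,n})\,\m(\Sigma)\AVR(K)|\Bn|.
\]
\end{theorem}

Here $\varepsilon_{n,2}\le(n+n^3/4)4^{-n}$, $\varepsilon_{2,2}<0.25$, $\varepsilon_{3,3}<0.08$, and $\varepsilon_{n,n}<\frac12n^{3-n}$ for $n\ge4$. Taking $p=2$ and $K=\R^{n+1}$, we find that a closed hypersurface confined to a bounded smooth domain $U$ of any shape satisfies
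\[
\int_\Sigma H^2\rd A\ge\Big((1-\varepsilon_{n,2})\frac{|\Sn|}{|\partial U|}\Big)^{2/n}|\Sigma|.
\]
Up to the factor $1-\varepsilon_{n,2}$, this is the M\"uller--R\"oger bound for the ball with the same boundary area as $U$.

The closest earlier result known to us is the sharp inequality of Case and Mengesha \cite{CM26}. For closed submanifolds of any codimension it gives \eqref{eq:Lp} with constant $1$, but with $|\Sigma|$ in place of $\A(\Sigma)$. Deng \cite{Den26} has an $L^2$ inequality for hypersurfaces under nonnegative Ricci curvature. The least enclosing area also appears in the Minkowski inequality of \cite{AFM22}, where it replaces $|\Sigma|$ in a lower bound. None of these inequalities improves as $\m(\Sigma)$ grows.

The error in Theorem \ref{thm:Lp} disappears if $\Sigma$ is thickened slightly. Set
\[
\Sigma_t=\{y\in K:\dist(y,\Sigma)\le t\},\qquad\rho_p=\Big(\frac1{|\Sigma|}\int_\Sigma|H|^p\rd A\Big)^{-1/p}.
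\]
Thus $\rho_p$ is the radius of a sphere with the same average of $|H|^p$. For $n\ge4$, let
\[
\tau_{n,n}=2(n-2)^{1-n},
\]
and let $\tau_{n,2}$ be the smallest positive root of $t(t+2-\frac2n)^{n-1}=(1+t)^n$. This root exists because $2(n-1)^2>n^2$, and it is at most $6\cdot2^{-n}$ for large $n$.

\begin{theorem}\label{thm:parallel}
Let $n\ge4$ and $p\in\{2,n\}$, and let $K$ and $\Sigma$ be as in Theorem \ref{thm:Lp}. Then
\begin{equation}\label{eq:parallel}
\A(\Sigma_t)\ge\AVR(K)|\Sn|(\rho_p+t)^n\qquad\text{for every }t\ge\tau_{n,p}\,\rho_p.
\end{equation}
Equality holds for all these $t$ when $K$ is a cone and $\Sigma$ consists of any number of copies of the part in $K$ of a sphere centered at the vertex.
\end{theorem}

The Heintze--Karcher inequality bounds parallel hypersurfaces from above in terms of the mean curvature, whereas \eqref{eq:parallel} bounds them from below. For multiplicities close to $1$, Theorem \ref{thm:main} follows by comparing the two bounds on the outward minimizing hull.

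Several natural questions are not settled here. We expect that $\delta_n$, $\varepsilon_{n,p}$ and $\tau_{n,p}$ can all be replaced by $0$, but we have not proved this; see Remark \ref{rem:loss}. Unlike \cite{JWXZ24}, we treat only the isotropic case and orthogonal contact. Finally, we do not reach $p=1$. The sharp Minkowski inequality for $\int|H|$ in terms of $|\Sigma|$ was recently proved for closed embedded surfaces in $\R^3$ \cite{FM26,LL26,LW26}. It remains open for $n\ge3$, and our results do not imply it.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes the notation and lists the standard results that we use. In Section \ref{sec:enclosing} we construct a convex potential, estimate its flux, and prove Theorem \ref{thm:Lp}. In Section \ref{sec:parallel} we bound parallel hypersurfaces from both sides and prove Theorems \ref{thm:parallel} and \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

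\subsection*{Notations}
We write $D$ for Euclidean derivatives, and $\nabla$, $\Delta$ for the connection and the Laplacian of $\Sigma$. The symbol $|\cdot|$ denotes length, area or volume according to the context, and $P_K(E)=P(E;\inte K)$.

Symmetric matrices are identified with quadratic forms, and $Q|_V$ is the restriction of the form $Q$ to a subspace $V$. For a unit vector $e$, the cofactor matrix satisfies $\cof Q(e,e)=\det(Q|_{e^\perp})$. Consequently
\begin{equation}\label{eq:cof}
0\le Q\le Q'\quad\Longrightarrow\quad0\le\cof Q\le\cof Q'.
\end{equation}
For $p\ge2$ we set
\[
p'=\frac p{p-1}\in(1,2],\qquad\psi(s)=\frac1p+\frac{|s|^{p'}}{p'}.
\]

\subsection{Properties of unbounded convex sets}
From now on $K$ is closed and convex, with $\AVR(K)>0$. Its recession cone is
\[
K_\infty=\{\xi\in\R^{n+1}:K+\xi\subset K\}.
\]
For $x_0\in K$, the sets $R^{-1}(K-x_0)$ decrease to $K_\infty$ as $R\to\infty$. Hence
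\begin{equation}\label{eq:avr}
\Hn(K_\infty\cap\Sn)=\AVR(K)|\Sn|,
\end{equation}
and $K_\infty$ has nonempty interior. If $N$ is the outer unit normal of a supporting hyperplane of $K$, then $\ip\xi N\le0$ for $\xi\in K_\infty$, with strict inequality for $\xi\in\inte K_\infty$. Also $K+\inte K_\infty\subset\inte K$.

Let $E$ be a bounded set of finite perimeter, and let $Z$ be a Lipschitz vector field with $|Z|\le1$ and $\ip Z{\bar N}\le0$ almost everywhere on $\partial K$. The divergence theorem on $E\cap K$ (see \cite[Chapter 16]{Mag12}) gives
\begin{equation}\label{eq:div}
\int_{E\cap K}\dv Z\rd x\le P_K(E).
\end{equation}
We also use the relative isoperimetric inequality \cite{LRV22}: since $\AVR(K)>0$, there is $c_K>0$ such that
\begin{equation}\label{eq:iso}
P_K(F)\ge c_K|F|^{\frac n{n+1}}\qquad\text{for all }F\subset K\text{ of finite volume}.
\end{equation}

\subsection{Free boundary hypersurfaces}

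\begin{definition}
An \emph{immersed free boundary hypersurface} in $K$ is a smooth immersion $x:\Sigma\to K$ of a compact $n$-manifold such that $x(\partial\Sigma)\subset{\rm Reg}(\partial K)$ and the outer unit conormal $\eta$ equals $\bar N$ along $\partial\Sigma$.

It is \emph{embedded and bounds} $\Omega$ if, in addition, $x$ is an embedding, $\Sigma\cap\partial K=\partial\Sigma$, and $\Omega\subset\inte K$ is a bounded open set which lies locally on one side of $\Sigma$ and satisfies $\partial\Omega\cap\inte K=\Sigma\setminus\partial\Sigma$.
\end{definition}

For a local unit normal $\nu$, the second fundamental form is $B={\rm d}\nu$. Thus $\nabla^2x=-B\,\nu$ and $H=\frac1n\tr B$. Integrals over $\Sigma$ are taken on the abstract manifold, while $\A(\Sigma)$ and $\Sigma_t$ refer to its image.

\subsection{Convex functions and minimizing boundaries}
Let $k:\R^{n+1}\to\R$ be convex. We call $\xi$ an \emph{Alexandrov point} of $k$ if $k$ is differentiable at $\xi$ and there is a symmetric matrix $D^2k(\xi)\ge0$ with
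\[
\sup_{y\in\partial k(\xi+w)}\big|y-Dk(\xi)-D^2k(\xi)w\big|=o(|w|).
\]
The second order Taylor expansion of $k$ holds at such a point, and almost every point is an Alexandrov point \cite[Theorem 14.25]{Vil09}.

We need two regularity results. Suppose that $\Omega$ has smooth boundary in an open set $U$, and that $F\supset\Omega$ minimizes perimeter in $U$ among sets containing $\Omega$. Take for $F$ the support of its volume measure.
\begin{itemize}
\item[(R1)] Near each point of $\partial F\cap\partial\Omega\cap U$, the boundary $\partial F$ is a $C^{1,1}$ hypersurface. Its mean curvature equals that of $\partial\Omega$ almost everywhere on the contact set. See \cite{SWZ91} and \cite[Section 1]{HI01}.
\item[(R2)] If a ball disjoint from $F$ touches $\partial F$ at a point of $U\setminus\overline\Omega$, then $\partial F$ is a smooth minimal hypersurface near that point. Indeed, a minimizing cone contained in a half-space is flat \cite[Theorem 15.5]{Giu84}.
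\end{itemize}

\section{Willmore inequality in terms of the least enclosing area}\label{sec:enclosing}

We first encode the bound on the average curvature in a convex function. If $M$ is a positive definite form on $\nu^\perp$, we denote by $M^{-1}\oplus0$ the form on $\R^{n+1}$ which equals $M^{-1}$ on $\nu^\perp$ and has $\nu$ in its kernel.

\begin{proposition}\label{prop:potential}
Let $p\ge2$, and let $\Sigma$ be an immersed free boundary hypersurface in $K$ with $\int_\Sigma|H|^p\rd A\le|\Sigma|$. Then there is a convex function $h:\R^{n+1}\to\R$ with the following property. At each Alexandrov point $\xi\in\inte K_\infty$ we have $Dh(\xi)\in x(\Sigma)$, and there are a unit vector $\nu$ and a positive definite form $M$ on $\nu^\perp$ such that
\begin{equation}\label{eq:potential}
D^2h(\xi)\ge M^{-1}\oplus0,\qquad\tr M\le n\,\psi(\ip\xi\nu).
\end{equation}
\end{proposition}

\begin{proof}
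On some component of $\Sigma$, the average $b$ of $|H|^p$ is at most $1$. We discard the other components. The Neumann problem
\[
\Delta u=\frac np\big(b-|H|^p\big)\quad\text{in }\Sigma,\qquad\partial_\eta u=0\quad\text{on }\partial\Sigma
\]
has a solution $u\in C^2(\Sigma)$, since the right-hand side is Lipschitz and has mean zero. Define
\[
h(\xi)=\max_{z\in\Sigma}\big(\ip\xi{x(z)}-u(z)\big).
\]
This function is convex. Let $\xi\in\inte K_\infty$ be an Alexandrov point, and let the maximum be attained at $z$. Then $x(z)$ is a subgradient of $h$ at $\xi$, so $x(z)=Dh(\xi)$.

Along $\partial\Sigma$ we have $\partial_\eta(\ip\xi x-u)=\ip\xi{\bar N}<0$. Hence $z$ is an interior point. With $\nu=\nu(z)$, the second order condition at $z$ is
\[
M:=\nabla^2u+\ip\xi\nu B\ge0.
\]
By Young's inequality,
\[
\tr M\le\frac np\big(1-|H|^p\big)+n|\ip\xi\nu||H|\le n\,\psi(\ip\xi\nu).
\]

Let $w\in\R^{n+1}$ and $v\in T_z\Sigma=\nu^\perp$. We test the maximum defining $h(\xi+sw)$ at the point $\exp_z(sv)$ and obtain
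\[
h(\xi+sw)\ge h(\xi)+s\ip w{Dh(\xi)}+s^2\Big(\ip wv-\frac12M(v,v)\Big)+o(s^2).
\]
Therefore $D^2h(\xi)(w,w)\ge2\ip wv-M(v,v)$ for all $v$ and $w$. If $M$ had a nonzero null vector $v_0$, then taking $w=v_0$ and $v=\lambda v_0$ with $\lambda\to\infty$ would give a contradiction. So $M>0$, and maximizing over $v$ proves the first inequality in \eqref{eq:potential}.
\end{proof}

The next estimate concerns only the set in which the gradient takes its values. It is therefore insensitive to the number of sheets.

\begin{proposition}\label{prop:flux}
Let $S\subset K$ be compact, and let $k:\R^{n+1}\to\R$ be a convex function with $Dk(\xi)\in S$ for almost every $\xi\in K_\infty$. Let $g:[0,\infty)\to[0,1]$ be Lipschitz and nondecreasing, with $g(0)=0$. For $\xi=r\omega$ with $r>0$ and $|\omega|=1$, put
\[
G(\xi)=g'(r)\,\omega\otimes\omega+\frac{g(r)}r\,(I-\omega\otimes\omega).
\]
Then
\begin{equation}\label{eq:flux}
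\A(S)\ge\int_{K_\infty}\tr\big(G\,\cof D^2k\big)\rd\xi.
\end{equation}
\end{proposition}

\begin{proof}
The integrand is nonnegative. By approximation and Fatou's lemma, we may assume that $g$ is smooth and vanishes near $0$. Then $G\ge0$ is the differential of the smooth map $\xi\mapsto g(|\xi|)\xi/|\xi|$.

Fix a set $E$ as in \eqref{eq:defA} and a number $R>0$. Choose $\epsilon>0$ with $\epsilon R<\dist(S,\R^{n+1}\setminus E)$. Put $C=K_\infty\cap\overline{B_R(0)}$ and
\[
\phi(y)=\max_{\xi\in C}\Big(\ip\xi y-k(\xi)-\frac\epsilon2|\xi|^2\Big).
\]
The function $\phi$ is convex. The maximizer is unique and equals $D\phi(y)$, and $D\phi:\R^{n+1}\to C$ is $\epsilon^{-1}$-Lipschitz.

Consider the Lipschitz vector field
\[
Z=g(|D\phi|)\frac{D\phi}{|D\phi|}.
\]
It takes values in $K_\infty\cap\overline{B_1(0)}$, and
\[
\dv Z=\tr\big(G(D\phi)\,D^2\phi\big)\ge0\qquad\text{almost everywhere}.
\]
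In particular, \eqref{eq:div} applies to $Z$.

For $\xi\in\inte C$, we have $D\phi(y)=\xi$ if and only if $y\in\partial k(\xi)+\epsilon\xi$. Let $C_0\subset\inte C$ be a Borel set of full measure in $C$, consisting of Alexandrov points at which $Dk\in S$. Set $Y=(D\phi)^{-1}(C_0)$. Then $D\phi:Y\to C_0$ is a bijection, with inverse $\xi\mapsto Dk(\xi)+\epsilon\xi$. By the choice of $\epsilon$, and because $K+\inte K_\infty\subset\inte K$, we have $Y\subset E\cap\inte K$.

Let $y\in Y$ and $\xi=D\phi(y)$. For $y'$ near $y$, the point $\xi'=D\phi(y')$ lies in $\inte C$ and satisfies $|\xi'-\xi|\le|y'-y|/\epsilon$. Since $\xi$ is an Alexandrov point,
\[
y'-y=\big(D^2k(\xi)+\epsilon I\big)(\xi'-\xi)+o(|y'-y|).
\]
Thus $D\phi$ is differentiable at $y$, with $D^2\phi(y)=(D^2k(\xi)+\epsilon I)^{-1}$. Now \eqref{eq:div}, the area formula for $D\phi$, and \eqref{eq:cof} give
\[
P_K(E)\ge\int_Y\dv Z\rd y=\int_{C_0}\tr\big(G\,\cof(D^2k+\epsilon I)\big)\rd\xi\ge\int_C\tr\big(G\,\cof D^2k\big)\rd\xi.
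\]
Let $R\to\infty$ and take the infimum over $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
By scaling, it suffices to prove that
\begin{equation}\label{eq:normalized}
\int_\Sigma|H|^p\rd A\le|\Sigma|\quad\Longrightarrow\quad\A(\Sigma)\ge(1-\varepsilon_{n,p})\AVR(K)|\Sn|.
\end{equation}
The case $H\equiv0$ cannot occur: the potential of Proposition \ref{prop:potential} would then exist for arbitrarily small rescalings of $\Sigma$, and the positive lower bound \eqref{eq:afterflux} below would fail for them.

Let $h$ be given by Proposition \ref{prop:potential}. Consider an Alexandrov point $\xi=r\omega\in\inte K_\infty$, and write $c=|\ip\omega\nu|$. By \eqref{eq:potential} and \eqref{eq:cof}, we have $\cof D^2h\ge\nu\otimes\nu/\det M$. Hence
\begin{equation}\label{eq:integrand}
\tr\big(G\,\cof D^2h\big)\ge\frac{g'(r)c^2+g(r)(1-c^2)/r}{\det M}.
\end{equation}

Let $q=np'/2$ and $\Lambda=p^q$ be as in \eqref{eq:constants}, and define
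\[
\mu(y)=\Big(\frac1p+\frac y{p'}\Big)^q,\qquad y\ge0.
\]
Since $q\ge1$, the function $\mu$ is convex and increasing, with $\mu(0)=1/\Lambda$ and $\mu(1)=1$. Since $2/p'\ge1$, Jensen's inequality gives $\psi(s)^{2/p'}\le\frac1p+\frac{s^2}{p'}$, that is, $\psi(s)^n\le\mu(s^2)$. Using the arithmetic-geometric mean inequality and then the convexity of $\mu$, we obtain
\begin{equation}\label{eq:detM}
\det M\le\mu(r^2c^2)\le c^2\mu(r^2)+\frac{1-c^2}\Lambda\le\max\{1,\mu(r^2)\}\Big(c^2+\frac{1-c^2}\Lambda\Big).
\end{equation}

We choose $g$ so that the dependence on $c$ cancels:
\[
r_0=\Lambda^{1/\Lambda}>1,\qquad g(r)=\min\{1,(r/r_0)^\Lambda\}.
\]
For $r<r_0$ we have $g/r=g'/\Lambda$. By \eqref{eq:detM}, the right-hand side of \eqref{eq:integrand} is then at least $g'(r)/\max\{1,\mu(r^2)\}$. Proposition \ref{prop:flux} and \eqref{eq:avr} yield
\begin{equation}\label{eq:afterflux}
\A(\Sigma)\ge\AVR(K)|\Sn|\int_0^{r_0}\frac{g'(r)\,r^n}{\max\{1,\mu(r^2)\}}\rd r.
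\end{equation}

It remains to estimate this integral. As $r_0^\Lambda=\Lambda$, the interval $(0,1)$ contributes
\[
\int_0^1g'(r)r^n\rd r=\frac1{\Lambda+n}\ge\frac1\Lambda-\frac n{\Lambda^2}.
\]
For $1\le r\le r_0$, write $r=e^s$. The function $s\mapsto\log(\frac1p+\frac{e^{2s}}{p'})$ vanishes at $0$, has derivative $2/p'$ there, and has second derivative at most $1$ everywhere. Hence $\log\mu(r^2)\le ns+\frac q2s^2$, and
\[
\frac{r^n}{\mu(r^2)}\ge1-\frac q2s^2\ge1-\frac q2\,\frac{\log^2\Lambda}{\Lambda^2}.
\]
Since $\int_1^{r_0}g'\rd r=1-1/\Lambda$, the integral in \eqref{eq:afterflux} is at least $1-\varepsilon_{n,p}$. This proves \eqref{eq:normalized}.

For later use we verify the stated bound on $\varepsilon_{n,n}$. For $p=n\ge4$ we have $q=\frac{n^2}{2(n-1)}$, so $n+1\le2q\le\frac43n$. Using $\log^2n\le n$, we get
\begin{equation}\label{eq:epsn}
\varepsilon_{n,n}=\frac{n+\frac12q^3\log^2n}{n^{2q}}\le\frac{n+\frac4{27}n^4}{n^{n+1}}<\frac12\,n^{3-n}.
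\end{equation}
The other values listed after the theorem follow directly from \eqref{eq:constants}.
\end{proof}

\begin{remark}\label{rem:loss}
For the unit sphere, Young's inequality in Proposition \ref{prop:potential} is an equality only at $r=1$. One would therefore like $g'$ to be a Dirac mass at $r=1$. But then \eqref{eq:integrand} gives nothing for sheets almost parallel to $\xi$, on which $c$ is close to $0$. These sheets force us to spread $g'$ over an interval of length about $1/\Lambda$, and this is the source of $\varepsilon_{n,p}$. In the next section we give them some width instead.
\end{remark}

\section{Parallel hypersurfaces and the multiplicity inequality}\label{sec:parallel}

\subsection{A reverse Heintze--Karcher inequality}
A contact sheet almost parallel to $\xi$ has one small radius of curvature, but its other $n-1$ radii are large on average. The following lemma makes this precise.

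\begin{lemma}\label{lem:algebra}
Let $n\ge4$ and $p\in\{2,n\}$. Let $\omega$ and $\nu$ be unit vectors, and set $c=|\ip\omega\nu|$. Let $M$ be a positive definite form on $\nu^\perp$ with $\tr M\le n\psi(c)$, and put $Q=(M^{-1}\oplus0)|_{\omega^\perp}$. Then
\[
\det(Q+tI)\ge(1+t)^n\qquad\text{for every }t\ge\tau_{n,p}.
\]
\end{lemma}

\begin{proof}
We have $\det Q=c^2/\det M$. Minkowski's determinant inequality shows that $t\mapsto\det(Q+tI)^{1/n}-t$ is nondecreasing on $[0,\infty)$. So the lemma holds if $\det Q\ge1$, and otherwise it suffices to prove it at $t=\tau_{n,p}$.

Assume that $\det Q<1$. Then $c<1$, since $c=1$ would give $\det M\le\psi(1)^n=1$. Hence $V=\omega^\perp\cap\nu^\perp$ has dimension $n-1$. The Schur complement of $(Q+tI)|_V$ in $Q+tI$ is at least $t$, and $Q|_V=M^{-1}|_V\ge(M|_V)^{-1}$. Since $\lambda\mapsto\log(t+1/\lambda)$ is convex, it follows that
\begin{equation}\label{eq:thin}
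\det(Q+tI)\ge t\det\big((M|_V)^{-1}+tI\big)\ge t\Big(t+\frac{n-1}{\tr(M|_V)}\Big)^{n-1}.
\end{equation}

\textbf{Case 1:} $p=n$. Put $a=\psi(c)\le1$. From $\det Q<1$ we get $c^2<\det M\le a^n$. As $q=\frac{n^2}{2(n-1)}\ge2$,
\[
a=\frac1n+\frac{n-1}n\,c^{\frac n{n-1}}<\frac1n+\frac{n-1}n\,a^q\le\frac1n+\frac{n-1}n\,a^2.
\]
This says that $((n-1)a-1)(a-1)>0$, so $a<\frac1{n-1}$. Consequently
\[
\frac{n-1}{\tr(M|_V)}\ge\frac{n-1}{na}\ge\frac{(n-1)^2}n\ge n-2.
\]
Let $\tau=\tau_{n,n}=2(n-2)^{1-n}$. By \eqref{eq:thin}, it is enough to check that $\tau(\tau+n-2)^{n-1}\ge(1+\tau)^n$. For $n=4$ this reads $\frac{729}{256}\ge\frac{625}{256}$. For $n\ge5$ the left-hand side is at least $2$, while $(1+\tau)^n\le e^{n\tau}\le e^{10/81}<2$.

\textbf{Case 2:} $p=2$. Now $\tr M\le\frac n2(1+c^2)$. We claim that $\tr(M|_V)<\frac n2$. Suppose not. Then $c>0$, because $\tr(M|_V)<\tr M$. Let $e$ be a unit vector in $\nu^\perp$ orthogonal to $V$. We have
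\[
\tr(M|_V)+\frac{M(e,e)}{c^2}\le\tr(M|_V)\Big(1-\frac1{c^2}\Big)+\frac{n(1+c^2)}{2c^2}\le n.
\]
The arithmetic-geometric mean inequality then gives
\[
\frac{\det M}{c^2}\le\det(M|_V)\,\frac{M(e,e)}{c^2}\le1,
\]
which contradicts $\det Q<1$. This proves the claim. By \eqref{eq:thin}, $\det(Q+tI)\ge t(t+2-\frac2n)^{n-1}$, and the right-hand side equals $(1+t)^n$ at $t=\tau_{n,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
By scaling we may assume that $\rho_p=1$. Let $h$ be given by Proposition \ref{prop:potential}, and put $k(\xi)=h(\xi)+t|\xi|$. For almost every $\xi=r\omega\in K_\infty$, the point $Dk(\xi)=Dh(\xi)+t\omega$ belongs to $K$, and hence to $\Sigma_t$.

Fix $\sigma>0$. Let $g$ be equal to $0$ on $[0,1]$, linear on $[1,1+\sigma]$, and equal to $1$ on $[1+\sigma,\infty)$. Keeping only the term with $g'$ in Proposition \ref{prop:flux}, we have
\begin{equation}\label{eq:shell}
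\A(\Sigma_t)\ge\frac1\sigma\int_{K_\infty\cap\{1<|\xi|<1+\sigma\}}\det\big(D^2k|_{\omega^\perp}\big)\rd\xi.
\end{equation}

At an Alexandrov point in this shell, let $M$ and $\nu$ be as in \eqref{eq:potential}, and let $c=|\ip\omega\nu|$. Since $r\ge1$ and $p'\le2$, the form $\widetilde M=r^{-2}M$ satisfies
\[
\tr\widetilde M\le nr^{-2}\psi(rc)\le n\psi(c).
\]
With $\widetilde Q=(\widetilde M^{-1}\oplus0)|_{\omega^\perp}$, we have $D^2k|_{\omega^\perp}\ge r^{-2}(\widetilde Q+rtI)$. Lemma \ref{lem:algebra} therefore gives
\[
\det\big(D^2k|_{\omega^\perp}\big)\ge r^{-2n}(1+t)^n.
\]
By \eqref{eq:shell} and \eqref{eq:avr},
\[
\A(\Sigma_t)\ge(1+\sigma)^{-n}(1+t)^n\AVR(K)|\Sn|.
\]
Letting $\sigma\to0$ proves \eqref{eq:parallel}. For a spherical sector of radius $\rho$ in a cone, the balls of radius slightly larger than $\rho+t$ about the vertex give the opposite inequality.
\end{proof}

\subsection{An upper bound through the minimizing hull}
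We now apply the Heintze--Karcher argument of \cite{Wan23,JWXZ24} to the outward minimizing hull of $\Omega$ instead of $\Omega$ itself. As in \cite{HI01,FM26,LW26}, the point is that the hull has no mean curvature away from $\Sigma$.

\begin{proposition}\label{prop:upper}
Let $n\ge2$, and let $\Sigma$ be an embedded free boundary hypersurface in $K$ which bounds $\Omega$. Then $\A(\Sigma)\le|\Sigma|$, and for every $t\ge0$,
\begin{equation}\label{eq:upper}
\A(\Sigma_t)^{1/n}\le\A(\Sigma)^{1/n}+t\Big(\int_\Sigma|H|^n\rd A\Big)^{1/n}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{The hull.} We minimize $P_K(F)$ among all sets of finite volume with $\Omega\subset F\subset K$. By \eqref{eq:iso}, the volumes along a minimizing sequence are bounded. Local compactness and lower semicontinuity then give a minimizer $F$.

The set $\Omega$ is a competitor. So is $(E\cap K)\cup\Omega$ for every open set $E\supset\Sigma$ as in \eqref{eq:defA}, and its relative perimeter is at most $P_K(E)$. Hence
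\begin{equation}\label{eq:hullarea}
P_K(F)\le\min\{|\Sigma|,\A(\Sigma)\}.
\end{equation}

Let $f(R)=|F\setminus B_R(0)|$, for $R$ so large that $\Omega\subset B_R(0)$. Comparing $F$ with $F\cap B_R(0)$, and applying \eqref{eq:iso} to $F\setminus B_R(0)$, we get $c_Kf^{n/(n+1)}\le-2f'$ almost everywhere. So $f$ vanishes for large $R$. We replace $F$ by the support of its volume measure, which is a compact subset of $K$ containing $\overline\Omega$.

If $z_0\in F\setminus\overline\Omega$, the same argument with $F\setminus B_r(z_0)$ as competitor gives
\begin{equation}\label{eq:density}
|F\cap B_r(z_0)|\ge\Big(\frac{c_Kr}{2(n+1)}\Big)^{n+1}\qquad\text{for }0<r<\dist(z_0,\overline\Omega).
\end{equation}

\textbf{Step 2.} \emph{If $y\in\inte K\setminus F$, then no point of $F$ nearest to $y$ lies on $\partial K$.} Suppose that $z_0\in\partial K$ is such a point. Put $s=|y-z_0|$ and $v=(y-z_0)/s$. Then
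\begin{equation}\label{eq:touch}
\ip{z-z_0}v\le\frac{|z-z_0|^2}{2s}\qquad\text{for all }z\in F.
\end{equation}
Since $K$ contains a ball about $y$, there is $\kappa>0$ such that $\ip vN\le-\kappa$ for every outer unit normal $N$ of $K$ at boundary points near $z_0$.

If $z_0\in\partial\Sigma$, then $-\bar N(z_0)$ is the velocity of a curve in $\Sigma\subset F$ starting at $z_0$. This contradicts \eqref{eq:touch}, since $\ip v{-\bar N(z_0)}>0$.

If $z_0\in\overline\Omega\setminus\Sigma$, then for small $r$ the convex set $B_r(z_0)\cap\inte K$ meets $\Omega$ but not $\partial\Omega$. It is therefore contained in $\Omega$. It also contains points of the segment from $z_0$ to $y$, and these are closer to $y$ than $z_0$ is. This is again a contradiction.

It remains to consider $z_0\notin\overline\Omega$. Choose an outer unit normal $N_0$ of $K$ at $z_0$, and let $\ell(z)=\ip{z_0-z}{N_0}$, so that $\ell\ge0$ on $K$. If $v=-N_0$, then \eqref{eq:touch} gives $0\le\ell\le|z-z_0|^2/(2s)$ on $F$. Hence $|F\cap B_r(z_0)|=O(r^{n+2})$, contrary to \eqref{eq:density}.

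So $v$ is not parallel to $N_0$. Define
\[
w(z)=\ip{z-z_0}v-\frac{|z-z_0|^2}s-\frac\kappa2\,\ell(z)+\beta\,\ell(z)^2.
\]
The vector $Dw(z_0)=v+\frac\kappa2N_0$ is not parallel to $N_0$, and $D^2w=-\frac2sI+2\beta N_0\otimes N_0$. We fix $\beta$ so large that $D^2w$ has positive trace on $Dw(z_0)^\perp$. On a sufficiently small ball $B_r(z_0)$ disjoint from $\overline\Omega$, the unit vector field $Z=Dw/|Dw|$ then satisfies
\[
\dv Z>0,\qquad\ip Z{\bar N}\le0\ \text{ on }\partial K.
\]
Taking $\beta r<\kappa/2$, we also have $w\le-|z-z_0|^2/(2s)$ on $F\cap B_r(z_0)$, by \eqref{eq:touch}.

For small $\sigma>0$, the set
\[
F_\sigma=F\cap B_r(z_0)\cap\{w>-\sigma\}
\]
is compactly contained in $B_r(z_0)$ and has positive volume. On the part of its boundary lying in $\{w=-\sigma\}$, the outer normal is $-Z$. For almost every such $\sigma$, the divergence theorem therefore gives
\[
0<\int_{F_\sigma}\dv Z\rd z\le P_K(F)-P_K(F\setminus F_\sigma).
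\]
This contradicts the minimality of $F$ and finishes Step 2.

\textbf{Step 3.} \emph{The parallel sets.} Let $\Gamma$ be the relatively open part of $\partial F\cap\inte K$ on which $\partial F$ is a $C^{1,1}$ hypersurface bounding $F$. Denote its outer normal by $\nu_\Gamma$ and its normalized mean curvature by $H_\Gamma$. By (R1) and the minimality of $F$, we have $H_\Gamma=H$ almost everywhere on $\Gamma\cap\Sigma$, and $H_\Gamma=0$ on $\Gamma\setminus\Sigma$. Thus
\begin{equation}\label{eq:gamma}
|\Gamma|\le P_K(F),\qquad\int_\Gamma|H_\Gamma|^n\rd A\le\int_\Sigma|H|^n\rd A.
\end{equation}

For almost every $s>t$, the set $E=\{\dist(\cdot,F)<s\}$ is bounded, open and of finite perimeter, and it contains $\Sigma_t$. By Step 2, (R1) and (R2), each point of $\partial E\cap\inte K$ has the form $z+s\nu_\Gamma(z)$, where $z\in\Gamma$ is a nearest point in $F$.

At almost every such $z$, the principal curvatures of $\Gamma$ satisfy $1+s\kappa_i\ge0$. So the locally Lipschitz map $z\mapsto z+s\nu_\Gamma(z)$ has Jacobian
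\[
\prod_{i=1}^n(1+s\kappa_i)\le(1+s|H_\Gamma|)^n
\]
there. The area formula, the triangle inequality in $L^n(\Gamma)$, and \eqref{eq:gamma} give
\[
\A(\Sigma_t)^{1/n}\le\Big(\int_\Gamma(1+s|H_\Gamma|)^n\rd A\Big)^{1/n}\le P_K(F)^{1/n}+s\Big(\int_\Sigma|H|^n\rd A\Big)^{1/n}.
\]
Let $s\downarrow t$. By \eqref{eq:hullarea}, this proves \eqref{eq:upper}, and for $t=0$ it gives $\A(\Sigma)\le|\Sigma|$.
\end{proof}

\subsection{The multiplicity inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write
\[
a=\AVR(K)|\Sn|,\qquad W=\frac1a\int_\Sigma|H|^n\rd A,\qquad\m=\m(\Sigma).
\]
By Theorem \ref{thm:Lp} and Proposition \ref{prop:upper}, we have $W>0$ and $1\le\m<\infty$. Since $|\Sn|=(n+1)|\Bn|$, we must show that
\begin{equation}\label{eq:goal}
W-1\ge(1-\delta_n)(\m-1).
\end{equation}

Let $\tau=\tau_{n,n}$ and $\rho=\rho_n$, so that $|\Sigma|^{1/n}=\rho\,(aW)^{1/n}$. Theorem \ref{thm:parallel} and Proposition \ref{prop:upper}, both at $t=\tau\rho$, give
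\[
a^{1/n}(1+\tau)\rho\le\A(\Sigma)^{1/n}+\tau\rho\,(aW)^{1/n}.
\]
We divide by $(1+\tau)|\Sigma|^{1/n}$ and set $\theta=\tau/(1+\tau)$. This yields
\[
W^{-1/n}\le(1-\theta)\,\m^{-1/n}+\theta.
\]
By convexity of the $n$-th power, $1/W\le(1-\theta)/\m+\theta$. Equivalently,
\begin{equation}\label{eq:near}
W-1\ge\frac{(1-\theta)(\m-1)}{1+\theta(\m-1)}.
\end{equation}

If $\m\le2$, then \eqref{eq:near} gives $W-1\ge(\m-1)/(1+2\tau)$. Since $n\ge4$, we have $2\tau=4(n-2)^{1-n}\le\delta_n$, and hence $1/(1+2\tau)>1-\delta_n$.

If $\m\ge2$, we use Theorem \ref{thm:Lp} with $p=n$ instead:
\[
W-1\ge\m-1-\varepsilon_{n,n}\m\ge(1-2\varepsilon_{n,n})(\m-1).
\]
Here $2\varepsilon_{n,n}<n^{3-n}<\delta_n$, by \eqref{eq:epsn}.

This proves \eqref{eq:goal} in both cases, with strict inequality whenever $\m>1$. So equality in \eqref{eq:goal} forces $\m=1$ and $W=1$, which is the equality case of Theorem \ref{thm:A}. Conversely, if $W=1$, then \eqref{eq:goal} gives $\m=1$, and equality holds.
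\end{proof}

\begin{thebibliography}{JWXZ24}

\bibitem[AFM20]{AFM20}
V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri, \emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature}, Invent. Math. \textbf{222} (2020), 1033--1101.

\bibitem[AFM22]{AFM22}
V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. \textbf{244} (2022), 51--85.

\bibitem[Bre21]{Bre21}
S.~Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. \textbf{34} (2021), 595--603.

\bibitem[Bre26]{Bre26}
S.~Brendle, \emph{Geometric inequalities and the Alexandrov--Bakelman--Pucci technique}, arXiv:2603.12025.

\bibitem[CRS16]{CRS16}
X.~Cabr\'e, X.~Ros-Oton and J.~Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. \textbf{18} (2016), 2971--2998.

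\bibitem[CM26]{CM26}
J.~S. Case and D.~Mengesha, \emph{The sharp $L^2$-Michael--Simon inequality}, arXiv:2610.12309.

\bibitem[Che71]{Che71}
B.-Y. Chen, \emph{On a theorem of Fenchel--Borsuk--Willmore--Chern--Lashof}, Math. Ann. \textbf{194} (1971), 19--26.

\bibitem[Den26]{Den26}
Q.~Deng, \emph{An $L^2$ Michael--Simon inequality in manifolds with nonnegative Ricci curvature}, arXiv:2612.02235.

\bibitem[FM26]{FM26}
M.~Fogagnolo and L.~Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

\bibitem[Giu84]{Giu84}
E.~Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem[HK78]{HK78}
E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem[HI01]{HI01}
G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

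\bibitem[JWXZ24]{JWXZ24}
X.~Jia, G.~Wang, C.~Xia and X.~Zhang, \emph{Willmore-type inequality in unbounded convex sets}, arXiv:2409.03321.

\bibitem[LRV22]{LRV22}
G.~P. Leonardi, M.~Ritor\'e and E.~Vernadakis, \emph{Isoperimetric inequalities in unbounded convex bodies}, Mem. Amer. Math. Soc. \textbf{276} (2022), no.~1354.

\bibitem[LL26]{LL26}
J.~Li and X.~Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem[LY82]{LY82}
P.~Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem[LW26]{LW26}
T.~Luo and Y.~Wei, \emph{Mean width and the Minkowski inequality for closed embedded surfaces}, arXiv:2612.11337.

\bibitem[Mag12]{Mag12}
F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

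\bibitem[MS86]{MS86}
V.~D. Milman and G.~Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, with an appendix by M.~Gromov, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem[MR14]{MR14}
S.~M\"uller and M.~R\"oger, \emph{Confined structures of least bending energy}, J. Differential Geom. \textbf{97} (2014), 109--139.

\bibitem[Poz17]{Poz17}
M.~Pozzetta, \emph{Confined Willmore energy and the area functional}, arXiv:1710.07133.

\bibitem[SWZ91]{SWZ91}
P.~Sternberg, G.~Williams and W.~P. Ziemer, \emph{$C^{1,1}$-regularity of constrained area minimizing hypersurfaces}, J. Differential Equations \textbf{94} (1991), 83--94.

\bibitem[Vil09]{Vil09}
C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem[Wan23]{Wan23}
X.~Wang, \emph{Remark on an inequality for closed hypersurfaces in complete manifolds with nonnegative Ricci curvature}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{32} (2023), 173--178.

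\bibitem[Wil68]{Wil68}
T.~J. Willmore, \emph{Mean curvature of immersed surfaces}, An. \c Sti. Univ. ``Al. I. Cuza'' Ia\c si Sec\c t. I a Mat. (N.S.) \textbf{14} (1968), 99--103.

\end{thebibliography}

\end{document}
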